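# The Poisson Hypothesis for replica mean fields: the optimal rate, arbitrary initial conditions, and the stationary regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Davydov and Taillefumier proved that the $M$-replica version of a fragmentation-interaction-aggregation process (FIAP) propagates pairwise asymptotic independence over a fixed number of steps. We show that for every FIAP with i.i.d. initial replicas, the full histories of $k$ replicas up to time $T$ are within total variation distance $129\,C^Tk/M$ of independent Poisson-driven histories, with $C$ explicit. The order $k/M$ and the exponential growth in $T$ are both optimal. We identify the limit for arbitrary exchangeable initial conditions, and we give an ergodic FIAP for which the Poisson Hypothesis fails at stationarity. In contrast, for the counting-neuron network that motivated the theory, we prove the Poisson Hypothesis uniformly in time and at stationarity, for all parameters and all initial conditions.

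## 1. Previous results and what is new

A replica-mean-field (RMF) model consists of $M$ copies of a network, with each interaction rerouted to a uniformly chosen copy. The *Poisson Hypothesis* says that, as $M\to\infty$, the copies become independent and receive Poisson inputs.

**Known results.**

- Baccelli and Taillefumier [2] computed stationary firing rates of RMF neural networks, *assuming* the hypothesis in the stationary regime. Recent stationary computations still assume it [14].
- Baccelli, Davydov and Taillefumier [1] proved it for discrete-time FIAPs. Their theorem treats pairs of nodes at a fixed time, requires asymptotically independent initial states, and gives no rate. They ask whether independence arises from an arbitrary initial condition after a finite or infinite time.
- Davydov [7, 8] and Avitabile and Davydov [4] treated continuous-time models. Their best bound is $C/\sqrt M$ in total variation, for one node at one time in a bounded interval. These results do not reach the stationary regime.
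- Outside the RMF setting, Graham and Méléard [10] obtained path-space bounds of order $k^2/M$ for jump systems. The optimal order $k/M$ was obtained for mean-field diffusions by Lacker [13]; see also [3].
- For mean-field queueing networks, both long-time validity and violations of the hypothesis are known [15, 16].

**New results.** Theorem 1 gives the optimal order $k/M$ on path space for every FIAP. Theorem 2 allows arbitrary exchangeable initial conditions and unbounded interactions, and it contains the main theorem of [1]. Theorem 4 proves optimality. Together with Corollary 3, it answers the question of [1] negatively for the FIAP class. Theorem 5 proves the stationary Poisson Hypothesis for counting neurons, and hence the firing-rate formula of [2] that motivates [1]. To my knowledge, it is the first stationary result for these networks, and it needs no weak-coupling assumption.

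I do not settle the stationary hypothesis for neural networks with heterogeneous weights, or for the discrete-time Galves–Löcherbach model.

## 2. Statements

Write $[M]=\{1,\dots,M\}$, $\mathbb N=\{0,1,\dots\}$ and $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. Throughout, $K,M\ge2$.

### 2.1 FIAPs

As in [1], a FIAP is given by functions $g_{1,i},g_{2,i}:\mathbb N\to\mathbb N$, activation probabilities $\sigma_i:\mathbb N\to[0,1]$, and bounded functions $h_{i,j}:\mathbb N\to\mathbb N$, for $i\ne j$ in $[K]$.

Replica $m$ has state $X_m(t)\in\mathbb N^K$. Let $U_{m,j}(t)$ be uniform on $[0,1]$ and let $R_{m,j,i}(t)$ be uniform on $[M]\setminus\{m\}$. These variables are independent of each other and of the initial states. Node $(m,j)$ is *active* at time $t$ if $U_{m,j}(t)<\sigma_j(X_{m,j}(t))$.

A *message type* is a triple $e=(j,i,a)$, where $j\neq i$ and $a$ is a nonzero value of $h_{i,j}$. Let $D$ be the number of types, so that $D\le K(K-1)\max h$. The emission indicators and arrival counts are
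$$\xi_{m,e}(t)=\mathbf 1\{(m,j)\text{ is active},\ h_{i,j}(X_{m,j}(t))=a\},\qquad N_{r,e}(t)=\sum_m\xi_{m,e}(t)\mathbf 1\{R_{m,j,i}(t)=r\}.$$
The update is
$$X_{m,i}(t+1)=g_{*,i}(X_{m,i}(t))+\sum_{j,a}a\,N_{m,(j,i,a)}(t),\tag{1}$$
where $*=1$ if $(m,i)$ is active and $*=2$ otherwise.

The *history* of replica $m$ is
$$Z_m^t=\big(X_m(0),\ (U_m(s))_{s\le t},\ (N_m(s))_{s<t}\big).$$
It determines the states and emissions of that replica up to time $t$. Let $P_k^t$ be the law of $(Z_1^t,\dots,Z_k^t)$.

The *Poisson replica* with initial law $\mu$ on $\mathbb N^K$ also follows (1). Its arrivals $N_e(t)$ are independent Poisson variables, independent of the past, with means $\theta_e(t)=\mathbb E\xi_e(t)$ determined recursively. Let $Q_\mu^t$ be the law of its history, and set
$$\Delta_k(t)=d_{TV}\big(P_k^t,(Q_\mu^t)^{\otimes k}\big).$$

**Theorem 1.** For every FIAP, if the $X_m(0)$ are i.i.d. with law $\mu$, then for all $T\geq 0$ and $1\le k\le M$,
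$$\Delta_k(T)\le129\,(2D+1)^T\,\frac kM .$$

The constant does not depend on $\mu$, $\sigma$ or $g$. Thus any $o(M)$ replicas are asymptotically independent, and the hypothesis holds up to times of order $\log M$.

**Theorem 2.** Let $(X_m(0))_{m\le M}$ be any exchangeable family, with empirical measure $\mu^M$. The $h_{i,j}$ may be unbounded. Then
$$d_{TV}\Big(P_k^T,\ \mathbb E\big[(Q^T_{\mu^M})^{\otimes k}\big]\Big)\le2K^{4T}\frac{k^2}M .$$

Any initial condition becomes exchangeable after a random relabelling of the replicas.

**Corollary 3.** Assume the setting of Theorem 2.

(a) If $\mu^M$ converges in law to a random $\mu$, then $P_k^T\to\mathbb E[(Q_\mu^T)^{\otimes k}]$ in total variation. The states of two replicas at time $t$ are asymptotically independent if and only if the law of $X(t)$ under $Q_\mu^t$ is almost surely constant.

(b) (The main theorem of [1].) Pairwise asymptotic independence of the nodes at time $0$ persists at every time, and the arrivals are asymptotically compound Poisson.

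For example, consider the symmetric Galves–Löcherbach model of [1] with $\sigma(x)=\mathbf 1\{x\ge1\}$. There $\theta(t+1)=1-e^{-(K-1)\theta(t)}$, which is injective in $\theta(t)$. If the initial states are conditionally i.i.d. Bernoulli with a nondegenerate random parameter, independence therefore fails at every finite time.

**Theorem 4.** Take $K=4$, $\sigma_i(x)=\mathbf 1\{x\ge1\}$, $g_{1,i}=g_{2,i}\equiv1$ and $h_{i,j}(x)=\mathbf 1\{x=1\}$. This is a symmetric FIAP in the sense of [1].

(a) If all initial states equal $1$, then $\Delta_k(1)\ge k/(32M)$ for all $k\le M$.

(b) There are an i.i.d. initial law and constants $c,C>0$ such that $\Delta_2(T)\ge c$ for all large $M$ and all $T\ge C\log M$.

(c) For $M\ge4$, the system converges from every initial condition to a unique stationary law. Under these laws,
$$\liminf_{M\to\infty}\operatorname{Cov}\big(\mathbf 1\{X_{1,1}=1\},\mathbf 1\{X_{2,1}=1\}\big)>0 .$$

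### 2.2 Counting neurons

This model runs in continuous time. Let $f:\mathbb N\to(0,\infty)$ be nondecreasing and concave, and put $b=f(0)$ and $\kappa=K-1$. Neuron $a=(m,i)\in[M]\times[K]$ has a count $Y_a\in\mathbb N$ and spikes at rate $f(Y_a)$. At a spike, $Y_a$ is reset to $0$. In addition, for each $j\ne i$, the count of $(v_j,j)$ increases by one, where the $v_j$ are independent and uniform on $[M]\setminus\{m\}$. The counting-neuron model of [1, 2] is the case $f(n)=b+Jn$ with $J>0$.

A *Poisson neuron* with parameter $\beta$ follows the same spiking rule, but receives $\kappa$ independent Poisson input streams of rate $\beta$. Its stationary law is
$$\pi_n^\beta\propto\prod_{l=1}^n\frac{\kappa\beta}{\kappa\beta+f(l)}.$$
The *record* of a neuron consists of its count path, its spike times, and its input times labelled by the source index $j$.

**Theorem 5.** The equation $\beta=\sum_nf(n)\pi_n^\beta$ has a unique positive solution $\beta$, and there is $C=C(f,K)$ with the following property. For every $M$, every initial law, all $t,T\ge0$ and any $k$ distinct neurons, their records on $[t,t+T]$ are within total variation distance
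$$Ck(1+T)\big(M^{-1/2}+e^{-bt/4}\big)$$
of the records of $k$ independent stationary Poisson neurons with parameter $\beta$.

Stationary laws exist. Under any of them, the bound holds without the exponential term, and for each $i$,
$$\mathbb E\Big|\frac1M\sum_mf(Y_{m,i})-\beta\Big|\le CM^{-1/2}.$$

For $f(n)=b+Jn$, put $x=\kappa\beta/J$ and $\alpha=x+b/J$. The balance equation at $0$ gives $\pi_0=\beta/(J\alpha)$. Normalization then reads $1=(\beta/J)\sum_n x^n/(\alpha(\alpha+1)\cdots(\alpha+n))$, that is,
$$\beta=\frac{J\,x^\alpha e^{-x}}{\gamma(\alpha,x)},$$
where $\gamma$ is the lower incomplete gamma function. This is formula (2) of [1]. Theorem 5 shows unconditionally that it gives the limiting stationary firing rate.

## 3. Proof of Theorem 1

We first bound the relative entropy of half of the replicas, uniformly in $M$, by a change-of-measure argument in the spirit of [11]. A second-order expansion and an average over disjoint blocks of replicas then give the order $k/M$.

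We use three standard facts.

**(F1)** (Barbour–Hall [5].) If $S$ is a sum of independent Bernoulli$(p_m)$ variables with mean $\lambda$, then
$$\tfrac1{32}\min(1,\lambda^{-1})\sum p_m^2\le d_{TV}(S,\mathrm{Poi}(\lambda))\le\min(1,\lambda^{-1})\sum p_m^2 .$$

**(F2)** ([6, Appendix].) $\max_l\mathrm{Poi}(\lambda)\{l\}\le(2e\lambda)^{-1/2}$.

**(F3)** Let $H$ denote relative entropy. If $Y\ge0$ and $Q(Y>y)\le2e^{-y}$ for all $y\geq0$, then $\mathbb E_PY\le2H(P|Q)+2\log3$. This follows from $\mathbb E_Qe^{Y/2}\le3$ and the variational formula for entropy.

Put $I(x|\theta)=x\log(x/\theta)-x+\theta$. This function is convex in $x$, and $I(x|\theta)\ge(\sqrt x-\sqrt\theta)^2$.

**Lemma 6.** Let $S$ distinct senders $m\in[M]$ each throw a ball independently into a uniform box of $[M]\setminus\{m\}$. Let $\rho$ be the law of the counts in boxes $1,\dots,k$, where $k\le M/2$. Then
$$\rho\le8\,\mathrm{Poi}(S/M)^{\otimes k}\qquad\text{and}\qquad d_{TV}\big(\rho,\mathrm{Poi}(S/M)^{\otimes k}\big)\le3k/M .$$

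*Proof.* Assume $S\ge1$. Let $\rho'$ be the corresponding law when the balls are uniform on $[M]$. We obtain $\rho$ by conditioning on no ball landing in its sender's box. This event has probability $(1-1/M)^S\ge1/4$, so $\rho\le4\rho'$.

Given the total count $l$, the laws $\rho'$ and $\mathrm{Poi}(S/M)^{\otimes k}$ agree. Their ratio is therefore
$$\frac{\mathrm{Bin}(S,k/M)\{l\}}{\mathrm{Poi}(Sk/M)\{l\}}=\frac{\mathrm{Poi}(S(1-k/M))\{S-l\}}{\mathrm{Poi}(S)\{S\}}\le\frac{e\sqrt S}{\sqrt{eS}}<2,$$
by (F2) and $S!\le eS^{S+1/2}e^{-S}$. This proves the first bound.

For the second, merge all boxes outside $[k]$. Passing from $\rho$ to $\rho'$ changes the law of one ball's destination, in total variation, by $1/M$ if $m\le k$ and by $k/(M(M-1))$ otherwise. Hence $d_{TV}(\rho,\rho')\le2k/M$. By (F1), applied to the total count, $\rho'$ is within $k/M$ of the Poisson law. ∎

Set $n=\lfloor M/2\rfloor\ge M/3$, $Q^t=Q_\mu^t$, and
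$$H_t=H\big(P_n^t\,|\,(Q^t)^{\otimes n}\big),\qquad c_t=3(2D+1)^t,\qquad x_e=\frac1M\sum_m\xi_{m,e}(t).$$
Write $\theta_e=\theta_e(t)$, and let $\mathcal F_t$ be generated by all $M$ histories at time $t$. If $H_t<\infty$ and $\theta_e=0$, then $x_e=0$ almost surely. Such types play no role at step $t$ and are omitted.

**Lemma 7.** For every $t$ and $e$:

(a) $H_t\le c_t-3$.

(b) $\mathbb EI(x_e|\theta_e)\le6c_t/M$.

(c) If $k\le n$ and $W$ is a function of $(Z_1^t,\dots,Z_k^t)$ with $|W|\le w:=\min(k,\sqrt{k/\theta_e})$, then
$$|\mathbb E[(x_e-\theta_e)W]|\le36c_tk/M+k\Delta_1(t).$$

*Proof.* We prove (a) and (b) by induction, starting from $H_0=0$. Assume (a) at time $t$.

Let $y_e=n^{-1}\sum_{m\le n}\xi_{m,e}(t)$. Under $(Q^t)^{\otimes n}$, the variable $ny_e$ is $\mathrm{Bin}(n,\theta_e)$. By Chernoff's bound, $nI(y_e|\theta_e)$ has the tail required in (F3). In the replica system, exchangeability gives $\mathbb E[y_e|x_e]=x_e$. Thus, by Jensen's inequality,
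$$n\,\mathbb EI(x_e|\theta_e)\le n\,\mathbb EI(y_e|\theta_e)\le2H_t+2\log3.\tag{2}$$
This gives (b).

Given $\mathcal F_t$, different types use disjoint routing variables, so their arrivals are independent. Let $\rho_e$ be the conditional law of $(N_{r,e}(t))_{r\le n}$, and let $S_e$ be the sum of these counts. Lemma 6 gives
$$\mathbb EH\big(\rho_e\,|\,\mathrm{Poi}(\theta_e)^{\otimes n}\big)\le\log8+\mathbb E\big[S_e\log(x_e/\theta_e)-n(x_e-\theta_e)\big]=\log8+n\,\mathbb EI(x_e|\theta_e).$$
The equality uses $\mathbb E[S_e|x_e]=nx_e$, again by exchangeability. The chain rule, convexity of entropy and (2) now yield
$$H_{t+1}\le H_t+D(2H_t+\log72)\le(2D+1)H_t+6D.$$
This gives (a) at time $t+1$.

For (c), let $\bar W$ be the average of $W$ over $B=\lfloor n/k\rfloor\ge M/(6k)$ disjoint blocks of $k$ replicas in $[n]$. Let $W_0$ be the mean of $W$ under $(Q^t)^{\otimes k}$. By Hoeffding's inequality, (F3) applies to $B(\bar W-W_0)^2/(2w^2)$. Hence
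$$\mathbb E(\bar W-W_0)^2\le24w^2c_tk/M.$$
Since $x_e$ is symmetric in the replicas,
$$\mathbb E[(x_e-\theta_e)W]=\mathbb E[(x_e-\theta_e)(\bar W-W_0)]+W_0(\mathbb Ex_e-\theta_e).$$
The last term is at most $k\Delta_1(t)$ in absolute value. For the other term, use $|x-\theta|\le2\sqrt{\theta I(x|\theta)}+I(x|\theta)$. By Cauchy–Schwarz and (b), its absolute value is at most
$$2\sqrt{\frac{6\theta_ec_t}M}\sqrt{\frac{24k^2c_t}{\theta_eM}}+2k\,\frac{6c_t}M=\frac{36c_tk}M.\qquad∎$$

**Lemma 8.** Let $v$ be a $[0,1]$-valued function of an array $(N_{r,e})_{r\le k,\,e}$. Let $\Psi(x)$ be its mean when the $N_{r,e}$ are independent $\mathrm{Poi}(x_e)$ variables. If all $\theta_e>0$, then $|\partial_e\Psi(\theta)|\le\min(k,\sqrt{k/\theta_e})$ and
$$\Big|\Psi(x)-\Psi(\theta)-\sum_e(x_e-\theta_e)\partial_e\Psi(\theta)\Big|\le k\sum_eI(x_e|\theta_e).$$

*Proof.* Put $S_e=\sum_rN_{r,e}$. The first claim follows from the two formulas
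$$\partial_e\Psi(\theta)=\sum_{r\le k}\mathbb E[v(N+\mathbf 1_{r,e})-v(N)]=\mathbb E[v(N)(S_e/\theta_e-k)].$$
Let $z=x-\theta$ and $y=\theta+sz$ for $0\le s<1$. Differentiating the Poisson weights twice gives
$$\frac{d^2}{ds^2}\Psi(y)=\mathbb E_y\Big[v\cdot\Big(\sum_ez_e(S_e/y_e-k)\Big)^2\Big]-\mathbb E_y\Big[v\sum_ez_e^2S_e/y_e^2\Big].$$
Both expectations lie in $[0,\,k\sum_ez_e^2/y_e]$. Apply Taylor's formula and the identity $\int_0^1(1-s)z_e^2(\theta_e+sz_e)^{-1}ds=I(x_e|\theta_e)$. ∎

*Proof of Theorem 1.* The bound is trivial for $k>n$, so let $k\le n$. Take a $[0,1]$-valued function of $k$ histories at time $t+1$, and integrate out the variables $U(t+1)$. This leaves a function $v(Z,N)$ of $Z=(Z_1^t,\dots,Z_k^t)$ and of the arrivals $N$ at step $t$. Let $\Psi_Z$ be the function that Lemma 8 associates with $v(Z,\cdot)$.

By Lemma 6, applied to each type given $\mathcal F_t$,
$$|\mathbb Ev(Z,N)-\mathbb E\Psi_Z(x)|\le3Dk/M.$$
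By Lemma 8 and Lemma 7, with $W=\partial_e\Psi_Z(\theta)$,
$$|\mathbb E\Psi_Z(x)-\mathbb E\Psi_Z(\theta)|\le Dk\big(42c_t/M+\Delta_1(t)\big).$$
Finally, $\mathbb E\Psi_Z(\theta)$ is within $\Delta_k(t)$ of the mean of $v$ for independent Poisson replicas. Since $c_t\ge3$,
$$\Delta_k(t+1)\le\Delta_k(t)+Dk\big(43c_t/M+\Delta_1(t)\big).$$
As $\Delta_k(0)=0$, induction gives $\Delta_k(t)\le43c_tk/M$, which is the claim. ∎

## 4. Arbitrary initial conditions

*Proof of Theorem 2.* The argument is an inductive form of the interaction-graph idea of [10]. Condition on $\mu^M=\mu$. Put $L=K(K-1)$ and $\Lambda=L^2+3L+1\le K^4$. We show that
$$\Delta_k(t)\le a_tk^2/M\quad\text{for all }k\le M,\qquad\text{where }a_t=\tfrac32\Lambda^t-1 .$$
At $t=0$ this is the usual comparison between sampling with and without replacement. The case $k=M$ is trivial, so let $k<M$.

The routing variables at step $t$ are independent of the histories at time $t$. Call the routing *bad* if a routing variable of a replica in $[k]$ points into $[k]$, or if two routing variables of the same replica point into $[k]$. This has probability at most $\big(L+\binom L2\big)k^2/(M-1)$.

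For $r\le k$, let $n_{r,j,i}=\#\{m>k:R_{m,j,i}(t)=r\}$, and let $S$ be the sum of this array. For each $(j,i)$, the total $\sum_rn_{r,j,i}$ is $\mathrm{Bin}(M-k,k/(M-1))$ and is allocated uniformly among the $r$. Its mean is $k-k(k-1)/(M-1)$. By (F1) and $d_{TV}(\mathrm{Poi}(\lambda),\mathrm{Poi}(\lambda'))\le|\lambda-\lambda'|$, the array is within $Lk^2/(M-1)$ of an array of i.i.d. $\mathrm{Poi}(1)$ variables. Also, $S$ has mean and variance at most $Lk$, so $\mathbb E(k+S)^2\le\Lambda k^2$.

Given a routing that is not bad, the first $k$ histories at time $t+1$ are a fixed function of the array, of fresh uniforms, and of the time-$t$ histories of $k+S$ distinct replicas. Replacing these histories by i.i.d. samples from $Q_\mu^t$ costs at most $a_t(k+S)^2/M$. With i.i.d. histories and a Poisson array, Poisson thinning gives exactly $(Q_\mu^{t+1})^{\otimes k}$. Therefore
$$\Delta_k(t+1)\le\Big(2L+\binom L2\Big)\frac{k^2}{M-1}+\Lambda a_t\frac{k^2}M\le(\Lambda-1+\Lambda a_t)\frac{k^2}M=a_{t+1}\frac{k^2}M.$$
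Averaging over $\mu^M$ completes the proof. ∎

*Proof of Corollary 3.* For two initial laws $\mu,\mu'$, we have $\sum_e|\theta_e(t)-\theta'_e(t)|\le2L\,d_{TV}(Q_\mu^t,Q_{\mu'}^t)$. By induction, $\mu\mapsto Q_\mu^T$ is Lipschitz in total variation. With Theorem 2, this gives the convergence in (a). The limiting covariance of $\mathbf 1\{X_1(t)=x\}$ and $\mathbf 1\{X_2(t)=x\}$ is $\operatorname{Var}Q_\mu^t(X(t)=x)$, which gives the criterion.

For (b), a variance computation shows that the one-node marginals of $\mu^M$ converge in probability to deterministic laws. So $(\mu^M)$ is tight. Every subsequential limit $\mu$ has these marginals, and by hypothesis the coordinates of $\mathbb E\mu$ are pairwise independent. The $\theta_e(t)$ depend only on the one-node marginals, so they are deterministic. In the limit, each node thus evolves from its own initial state with its own independent uniforms and Poisson arrivals. This proves (b). ∎

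## 5. Proof of Theorem 4

In this FIAP a node emits exactly when its state is $1$. Its next state is $1$ plus its number of arrivals.

**(a)** Fix a message type. The number of such messages that the first $k$ replicas receive at step $0$ is a sum of $M$ independent Bernoulli variables with total mean $k$. Hence $\sum p_m^2\ge k^2/M$. For Poisson replicas this number is $\mathrm{Poi}(k)$. Apply the lower bound in (F1).

**An instability estimate.** Let $x_i(t)$ be the fraction of replicas with $X_{m,i}(t)=1$, and let $F_i(x)=\exp(-\sum_{j\ne i}x_j)$. Given the past, $x_i(t+1)$ has mean $F_i(x(t))+O(1/M)$. It depends on at most $3M$ independent routing variables, and each changes it by at most $1/M$. McDiarmid's inequality gives
$$\mathbb P\big(\|x(t+1)-F(x(t))\|_\infty>v+C_0/M\ \big|\ \mathcal F_t\big)\le8e^{-2Mv^2/3}.\tag{3}$$

Let $\theta$ solve $\theta=e^{-3\theta}$. Since $3>e$, we have $3\theta>1$, so this fixed point is repelling. (This is the threshold familiar from Karp and Sipser [12].) Let $O_u$ be the set of vectors whose coordinates are either all at least $\theta+u$ or all at most $\theta-u$.

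The map $F$ reverses order, and $y\mapsto e^{-3y}$ has slope $-3\theta$ at $\theta$. Fix $1<\gamma<\gamma'<3\theta$. Then there is $u_0>0$ such that $F(O_u)\subset O_{\gamma'u}$ for $0<u\le u_0$. By (3), there are $c_1,C_1>0$ such that
$$\mathbb P\big(x(t+1)\notin O_{\gamma u}\mid\mathcal F_t\big)\le8e^{-c_1Mu^2}\quad\text{if }x(t)\in O_u\text{ and }C_1/M\le u\le u_0.\tag{4}$$

**(b)** Let all initial states be independent with law $1+\mathrm{Poi}(3\theta)$. This law is stationary for the Poisson replica. Choose $a$ so large that $\sum_{t\ge0}8e^{-c_1a^2\gamma^{2t}}\le1/4$. By the central limit theorem, $\mathbb P(x(0)\in O_{a/\sqrt M})$ is bounded below for large $M$.

Apply (4) successively with $u=\min(\gamma^ta/\sqrt M,u_0)$, up to time $T=\lceil\log M/\log\gamma\rceil$. For large $M$, the total failure probability is at most $1/2$. So $\mathbb P(x(T)\in O_{u_0})$ is bounded below, and hence so is $\mathbb E(x_1(T)-\theta)^2$. Expanding the square and using exchangeability gives
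$$\mathbb E(x_1(T)-\theta)^2\le2\Delta_2(T)+1/M.$$
Since $\Delta_2(T)$ is nondecreasing in $T$, (b) follows.

**(c)** From any configuration, the following three steps occur with probability bounded below, for fixed $M\geq4$.

1. All messages go to replicas $1$ and $2$. Then all nodes of replicas $3,\dots,M$ are in state $1$.
2. The messages of these nodes reach every node. For each target index, route one source index cyclically within $\{3,\dots,M\}$, the second to replica $1$, and the third to replica $2$.
3. No node is now in state $1$, so no message is sent and all states become $1$.

By Doeblin's theorem, there is a unique stationary law, and it attracts every initial law. By uniqueness, it is invariant under permutations of replicas and of node indices.

Work under this law. The covariance in (c) equals $\operatorname{Var}x_1+O(1/M)$. Suppose $\operatorname{Var}x_1\to0$ along a subsequence. Along a further subsequence, $x$ converges in probability to a constant vector $(y,y,y,y)$. Stationarity and (3) force $y=\theta$. We show that this is impossible.

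Fix $\delta\in(0,1/4)$ with $(1-2\delta)^{12}\ge e^{-c_1u_0^2/2}$. With probability at least $e^{-c_1Mu_0^2/2}$, all $12M$ routing variables at step $0$ avoid the first $\lfloor\delta M\rfloor$ replicas. Given this event, they remain independent and uniform on their allowed values. As in (3), $x_i(1)$ then concentrates around
$$\delta+(1-\delta)\exp\Big(-\frac{\sum_{j\ne i}x_j(0)}{1-\delta}\Big),$$
uniformly in the initial configuration. At $x(0)=(\theta,\theta,\theta,\theta)$ this value exceeds $\theta$, by strict convexity of the exponential.

Now apply (4) a bounded number of times. We obtain a neighbourhood $B$ of $(\theta,\theta,\theta,\theta)$, disjoint from $O=O_{u_0}$, and an integer $\ell$, both independent of $M$, with the following property. For large $M$, from any configuration with $x(0)\in B$, we have $x(\ell)\in O$ with probability at least $\frac12e^{-c_1Mu_0^2/2}$. By stationarity and (4),
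$$\tfrac12e^{-c_1Mu_0^2/2}\,\mathbb P(x\in B)\le\mathbb P(x(0)\notin O,\,x(\ell)\in O)=\mathbb P(x(0)\in O,\,x(\ell)\notin O)\le8\ell e^{-c_1Mu_0^2}.$$
So $\mathbb P(x\in B)\to0$, a contradiction. ∎

## 6. Proof of Theorem 5

The proof uses two contractions. A weighted $\ell^2$ distance between tail functions shows that the $K$ empirical count distributions approach each other. A weighted $\ell^1$ distance then shows that their average approaches equilibrium. The second step is inspired by the total variation convergence of Fournier and Löcherbach [9] for a one-population limit equation.

**Existence of $\beta$.** Put $\omega_n=f(n)-f(n-1)$, so that $\omega_1\ge\omega_2\ge\dots\ge0$. The function $\Phi(\beta)=\sum_nf(n)\pi_n^\beta$ is continuous and at least $b$. For a stationary Poisson neuron,
$$\mathbb E[f(Y)(f(Y)-b)]=\kappa\beta\,\mathbb E\omega_{Y+1}\le\kappa\beta\omega_1.$$
Hence $\Phi(\Phi-b)\le\kappa\beta\omega_1$, so $\Phi(\beta)<\beta$ for large $\beta$ and a fixed point exists. Fix any one, and write $\pi=\pi^\beta$. This law has geometrically bounded tails. Uniqueness will follow from the last estimate of the theorem.

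**Notation.** It suffices to treat deterministic initial configurations, with constants $C$ that depend only on $f$ and $K$. The total count is dominated by a linear birth process. So there is no explosion, and Dynkin's formula applies to functions of polynomial growth. Let $\mathcal G$ be the generator, and put
$$f_a=f(Y_a),\qquad\beta_i=\frac1M\sum_mf_{m,i},\qquad\lambda_i=\sum_{j\ne i}\beta_j,\qquad\varepsilon(t)=M^{-1/2}+e^{-bt/4}.$$
Neuron $a=(m,i)$ receives inputs at rate
$$\lambda_a=\frac1{M-1}\sum_{j\ne i}\sum_{m'\ne m}f_{m',j}=\lambda_i+\frac{\lambda_i-\sum_{j\ne i}f_{m,j}}{M-1}.\tag{5}$$

### Step 0. Bounds independent of the initial condition

For an integer $r\ge1$, we have $\mathcal Gf_a^r\le C_r\lambda_af_a^{r-1}+bf_a^r-f_a^{r+1}$. Let $m_r(t)=\max_a\mathbb Ef_a(t)^r$. The inequalities of Hölder and Jensen give, for almost every $t$,
$$m_r'\le C_rm_r-m_r^{1+1/r}.$$
Thus $y=m_r^{-1/r}$ satisfies $ry'\ge1-C_ry$, and so
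$$\sup_{t\ge1}m_r(t)\le C_r'.\tag{6}$$
Consequently all moments of $f_a$, $\lambda_a$ and $\beta_i$ are bounded for $t\ge1$. From now on, $t\ge1$.

For $L\ge1$, let $g_L(n)=\min(1,(1+n)^8/L)$. Since $g_L(n+1)-g_L(n)\le255\,g_L(n)/(1+n)$,
$$\mathcal Gg_L(Y_a)\le\frac{255\lambda_a\,g_L(Y_a)}{1+Y_a}-b\,g_L(Y_a)+\frac bL\le-\frac b2g_L(Y_a)+\frac{C(1+\lambda_a^8)}L.$$
For the last inequality, separate the cases $1+Y_a\ge510\lambda_a/b$ and $1+Y_a<510\lambda_a/b$. It follows that
$$\mathbb Eg_L(Y_a(t))\le e^{-b(t-1)/2}+C/L.\tag{7}$$
In particular, the laws of the chain are tight as $t\to\infty$, so a stationary law exists.

Let $p^i=M^{-1}\sum_m\delta_{Y_{m,i}}$. Define the shift by $(Sp)_n=p_{n-1}$, with $p_{-1}=0$, and write $(fp)_n=f(n)p_n$. Then
$$\mathcal Gp^i=\lambda_i(S-\mathrm{Id})p^i-fp^i+\beta_i\delta_0+e^i,\tag{8}$$
where $e^i=M^{-1}\sum_m(\lambda_{m,i}-\lambda_i)(\delta_{Y_{m,i}+1}-\delta_{Y_{m,i}})$. By (5) and (6),
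$$\mathbb E\sum_nf(n)|e_n^i|\le C/M.\tag{9}$$

### Step 1. The $K$ populations approach each other

Fix $i\ne j$. Put $\tau_n=\sum_{l\ge n}(p_l^i-p_l^j)$, so that $\tau_0=0$ and $|\tau_n|\le1$. With sums over $n\ge1$, define
$$\mathcal E=\sum\omega_n\tau_n^2,\qquad R=\sum\omega_n^2\tau_n^2,\qquad s=\sum\omega_n\tau_n=\beta_i-\beta_j=\lambda_j-\lambda_i .$$
Sum (8) over $l\ge n$, and apply summation by parts to the term $fp$. This gives
$$\mathcal G\tau_n=\lambda_i(\tau_{n-1}-\tau_n)-s\,p^j_{n-1}-f(n)\tau_n-\sum_{l>n}\omega_l\tau_l+\sum_{l\ge n}(e_l^i-e_l^j).$$
Multiply by $2\omega_n\tau_n$ and sum over $n\geq1$. The five terms contribute as follows.

1. The first contributes at most $\lambda_i\sum\omega_n(\tau_{n-1}^2-\tau_n^2)=\lambda_i\sum(\omega_{n+1}-\omega_n)\tau_n^2\le0$, by concavity.
2. The second contributes at most $2|s|\sqrt R$, because $p^j$ is a probability vector.
3. The third contributes at most $-2b\mathcal E-2R$, because $f(n)\ge b+\omega_n$.
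4. The fourth contributes exactly $R-s^2$.
5. The fifth contributes at most $2\sum_lf(l)(|e_l^i|+|e_l^j|)$, whose mean is at most $C/M$.

It remains to bound the quadratic jump term in $\mathcal{GE}$. A spike of $a$ changes $\tau$ by a vector $\zeta$ with $\sum\omega_n\zeta_n^2\le Cf_a/M^2$, since $\sum_{n\le Y_a}\omega_n\le f_a$. So this term is at most $CM^{-2}\sum_af_a^2$, whose mean is at most $C/M$. Altogether,
$$\frac d{dt}\mathbb E\mathcal E\le-2b\,\mathbb E\mathcal E-\mathbb E\big(|s|-\sqrt R\big)^2+\frac CM .$$

Since $s^2\le2(|s|-\sqrt R)^2+2\omega_1\mathcal E$, the right side is at most $-b\,\mathbb E\mathcal E-\eta\,\mathbb Es^2+C/M$, where $\eta=(2+2\omega_1/b)^{-1}$. Also $\mathcal E\le\beta_i+\beta_j$, so $\mathbb E\mathcal E(1)\le C$. Integration gives
$$\int_1^te^{-b(t-u)}\mathbb Es(u)^2\,du\le C(e^{-bt}+1/M).$$
Put $\chi(u)=\sum_{i\ne j}\big(\mathbb E(\beta_i(u)-\beta_j(u))^2\big)^{1/2}$. By Cauchy–Schwarz,
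$$\int_1^te^{-3b(t-u)/4}\chi(u)\,du\le C\varepsilon(t).\tag{10}$$

### Step 2. Their average approaches $\pi$

Let $\bar\beta=K^{-1}\sum_i\beta_i$ and $q=K^{-1}\sum_ip^i-\pi$. Then $\sum_nq_n=0$ and $\bar\beta-\beta=\sum_n(f(n)-b)q_n$. The stationarity of $\pi$ can be written as
$$\kappa(S-\mathrm{Id})\pi+\delta_0=\nu,\qquad\text{where }\nu:=f\pi/\beta.$$
The key point is that $\nu$ is a probability vector. Average (8) over $i$ and use $\lambda_i=\kappa\bar\beta+(\bar\beta-\beta_i)$. This gives
$$\mathcal Gq=\kappa\bar\beta(S-\mathrm{Id})q-fq+(\bar\beta-\beta)\nu+e,\tag{11}$$
where $e=K^{-1}\sum_i\big[(\bar\beta-\beta_i)(S-\mathrm{Id})p^i+e^i\big]$.

Let $w_n=A+f(n)$, with $A$ chosen below, and write $\|q\|_w=\sum_nw_n|q_n|$. By (6), (9) and Cauchy–Schwarz,
$$\mathbb E\|e\|_w\le C(\chi(t)+1/M).$$
We smooth the norm by setting
$$V=\sum_nw_n\varphi_n(q_n),\qquad\varphi_n(x)=\sqrt{x^2+\alpha_n^2},\qquad\alpha_n=M^{-1/2}(1+n)^{-4}.$$
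Then $\|q\|_w\le V\le\|q\|_w+CM^{-1/2}$. Moreover $|\varphi_n'|\le1$, $x\varphi_n'(x)\ge|x|-\alpha_n$ and $0\le\varphi_n''\le1/\alpha_n$.

*First-order part of $\mathcal GV$.* By (11), $\sum_nw_n\varphi_n'(q_n)\mathcal Gq_n$ is at most
$$\kappa\omega_1\bar\beta\sum_n|q_n|-\sum_nw_nf(n)|q_n|+\|\nu\|_w\sum_n(f(n)-b)|q_n|+\frac{C(1+\bar\beta)}{\sqrt M}+\|e\|_w .$$
Since $\sum|q_n|\le2$, we have $\bar\beta\sum|q_n|\le\beta\sum|q_n|+2\sum f(n)|q_n|$. Also $\|\nu\|_w=A+\nu(f)$, where $\nu(f)=\sum f(n)\nu_n<\infty$. The resulting coefficient of $|q_n|$ is at most
$$-Ab+\kappa\omega_1\beta+\big(2\kappa\omega_1+\nu(f)\big)f(n)-f(n)^2 .$$
Fix $A=A(f,K)$ so large that this is at most $-\frac{3b}4(A+f(n))$ for every $n$.

*Remainder.* A spike changes $q$ by a vector $\zeta$ with $|\zeta_n|\le1/M$. The Taylor remainder of $\varphi_n$ is at most
$$\min\big(2|\zeta_n|,\ \zeta_n^2/(2\alpha_n)\big)\le2|\zeta_n|\sqrt{g_M(n)}.$$
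Neuron $a$ jumps at rate $f_a+\lambda_a$, and each jump moves mass $1/(KM)$ from $Y_a$ to $0$ or to $Y_a+1$. The total remainder in $\mathcal GV$ is therefore at most
$$\frac CM\sum_a(f_a+\lambda_a)f_a\sqrt{g_M(Y_a)}.$$
By (6), (7) and Cauchy–Schwarz, its mean is at most $C\varepsilon(t)$.

We have shown that
$$\frac d{dt}\mathbb EV\le-\frac{3b}4\mathbb EV+C\varepsilon(t)+C\chi(t).$$
Since $\mathbb EV(1)\le C$, Gronwall's lemma and (10) give $\mathbb E|\bar\beta(t)-\beta|\le\mathbb EV(t)\le C\varepsilon(t)$. Using (10) once more, we obtain for every $j$
$$\int_1^te^{-b(t-u)}\,\mathbb E|\beta_j(u)-\beta|\,du\le C\varepsilon(t).\tag{12}$$

### Step 3. Coupling with independent Poisson neurons

Tag the $k$ given neurons. We may assume $k\le\sqrt M$ and $t\ge1$, since otherwise the claimed bound is trivial for large $C$.

For a tagged $a=(m,i)$ and $j\ne i$, let $\lambda_{a,j}$ be the rate of inputs to $a$ from index $j$. Call such an input *clean* if its sender is untagged and $a$ is the only tagged recipient of that spike. Let $\rho_{a,j}$ be the rate of clean inputs. Then
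$$0\le\lambda_{a,j}-\rho_{a,j}\le\frac1{M-1}\Big(\sum_{a'\text{ tagged}}f_{a'}+k\lambda_{a,j}\Big).\tag{13}$$
Also $\mathbb E|\lambda_{a,j}-\beta_j|\le C/M$, as in (5).

At time $1$, start independent copies $\tilde Y_a\sim\pi$, one for each tagged neuron. They evolve by the following rules.

- The copy of $a$ accepts each clean input to $a$ from index $j$ with probability $\min(1,\beta/\rho_{a,j})$. It receives extra inputs labelled $j$ at rate $(\beta-\rho_{a,j})_+$.
- When $a$ spikes, its copy spikes with probability $\min(1,f(\tilde Y_a)/f_a)$. The copy also spikes alone at rate $(f(\tilde Y_a)-f_a)_+$.

Whatever the network configuration, each copy receives inputs at rate $\beta$ per label and spikes at rate $f(\tilde Y_a)$. No event affects two copies. So the copies are independent stationary Poisson neurons.

A *fault* at $a$ is an input received by exactly one of $a$ and its copy. Faults occur at rate $\sum_{j\ne i}(\lambda_{a,j}-\rho_{a,j}+|\rho_{a,j}-\beta|)$. By (6) and (13), the mean of this rate at time $u$ is at most
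$$r(u)=\sum_j\mathbb E|\beta_j(u)-\beta|+Ck/M .$$
While $Y_a=\tilde Y_a$, the two spike together, so only a fault can separate them. Joint spikes occur at rate at least $b$ and make the counts equal. By (12),
$$\mathbb P\big(Y_a(t)\ne\tilde Y_a(t)\big)\le e^{-b(t-1)}+\int_1^te^{-b(t-u)}r(u)\,du\le C\varepsilon(t).$$
Applying (12) on successive unit intervals also gives $\int_t^{t+T}r(u)\,du\le C(1+T)\varepsilon(t)$.

If the counts agree at time $t$ and no fault occurs in $[t,t+T]$, then the two records agree on that interval. A union bound over the $k$ tagged neurons proves the main estimate.

The constants do not depend on the initial configuration, so the main estimate and (12) hold for every initial law. For a stationary law, let $t\to\infty$ in both to obtain the last assertions of the theorem. These hold for every fixed point $\beta$ and every $M$, so the fixed point is unique. ∎
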